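\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Th}{\operatorname{Th}}

\title{A Short Proof of the Non-Existence of\\ Smooth Full-Holonomy Cayley Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lin, Majewski and Rzemieniecki proved that a Cayley fibration of a closed manifold with holonomy $\Spin(7)$ always has singular fibers. We give a short proof of this theorem, and of their spinnability theorem for bundles with fiber $E(2)$ or $E(4)$. We pull the family monopole map back to a circle bundle over the base, where it becomes equivariant for an abelian group. One evaluation of its $K$-theoretic degree then treats both fibers at once. The proof applies to every $\Spin(7)$-structure, torsion-free or not, on a closed simply-connected $8$-manifold with $\hat A$-genus one.
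\end{abstract}

\section{Introduction}

A Riemannian $8$-manifold with holonomy $\Spin(7)$ has a distinguished class of minimal $4$-dimensional submanifolds, the Cayley submanifolds of Harvey and Lawson \cite{HL}. One would like to describe such a manifold as a family of its Cayley submanifolds, in the spirit of Donaldson's programme for calibrated fibrations \cite{Don}. In the $G_2$-setting, Baraglia \cite{Bar10} showed that a coassociative fibration of a closed manifold with full holonomy cannot avoid singular fibers. The $\Spin(7)$-analogue was recently established by Lin, Majewski and Rzemieniecki \cite[Theorem A]{LMR}. The purpose of this article is to give a simpler proof, which also yields a slightly more general statement.

\begin{maintheorem}\label{thm:A}
Let $X$ be a closed simply-connected $8$-manifold with a $\Spin(7)$-structure $\Phi$ and with $\hat A(X)=1$. Then every Cayley fibration of $(X,\Phi)$ has a singular fiber. In particular, this holds for every closed full-holonomy $\Spin(7)$-manifold.
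\end{maintheorem}

As in \cite{LMR}, we begin by comparing Euler characteristics and signatures. A smooth Cayley fibration $F\to X\to B$ would satisfy $\sigma(F)=-16n$ and
\[
    n\,\bigl(2\sigma(B)+\chi(B)\bigr)=-2
\]
for a positive integer $n$. The two values $n=1,2$ are excluded by the following result, in which $V\pi$ denotes the vertical tangent bundle.

\begin{maintheorem}\label{thm:B}
Let $n\in\{1,2\}$, and let $\pi\colon X\to B$ be a smooth fiber bundle of closed connected oriented manifolds such that:
\begin{itemize}
    \item $B$ is a simply-connected $4$-manifold;
    \item the fiber $F$ is a $4$-manifold with $b^1(F)=0$, $\sigma(F)=-16n$ and $b^2_+(F)=4n-1$;
    \item $w_2(V\pi)=\pi^*w$ for some $w\in H^2(B;\Z_2)$.
\end{itemize}
Put $\delta\coloneqq\langle\hat A(V\pi),[X]\rangle\in\mathbb{Q}$. Then
\[
    w^n=0\in H^{2n}(B;\Z_2)\qquad\text{and}\qquad n\delta\in2\Z .
\]
\end{maintheorem}

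If $F$ is homeomorphic to the elliptic surface $E(2n)$, the second condition holds. So does the third, because $F$ is spin and simply-connected, which makes $H^2(B;\Z_2)\to H^2(X;\Z_2)\to H^2(F;\Z_2)$ exact. Thus Theorem~\ref{thm:B} contains \cite[Theorem B]{LMR}, the statement that $w_2(V\pi)^n=0$ for these fibers. For $K3$ fibers that statement goes back to Baraglia--Konno \cite{BK} and Kronheimer--Mrowka \cite{KM}; see also Szymik \cite[Theorem 5.2]{Szy}.

The proof of Theorem~\ref{thm:B} has the same starting point as \cite{LMR}. One chooses a $\Spin^c$-structure on $V\pi$ whose determinant is pulled back from a line bundle $L\to B$, and takes a finite-dimensional approximation of the family monopole map. Its $\mathrm{Pin}(2)$-symmetry exists only locally on $B$. In \cite{LMR}, the case $n=1$ is quoted from the literature. For $n=2$ the map is desuspended in a category of parametrized equivariant spaces, and the order of a torsion class on a $\mathbb{CP}^3$-bundle is estimated through a series of Atiyah--Hirzebruch spectral sequences and extension problems.

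We pass instead to the unit circle bundle $P$ of $L$. After a linear change of variables, the map becomes equivariant over $P$ for the group $G=S^1\times\{\pm1\}$, and so it has a degree in $K_G(P)$. Computing a twisted Chern character of this degree gives
\begin{equation}\label{eq:key}
    2\bigl(\ch\xi+i\,e^{-c_1(L)/2}\ch\eta\bigr)=(2i)^n\Bigl(1-\frac{\delta}{2}\,\nu\Bigr)
    \qquad\text{for some }\xi,\eta\in K(B),
\end{equation}
where $\nu$ is the positive generator of $H^4(B;\Z)$. The case $n=1$ follows from the imaginary part of \eqref{eq:key}, and the case $n=2$ from the real part. This replaces the desuspension and all of the torsion computations. The assertion about $\delta$ also shortens the deduction of Theorem~\ref{thm:A}: we need neither the definiteness of the base nor the theorems of Donaldson, Freedman and Gottlieb used in \cite{LMR}.

The use of the $K$-theoretic degree is due to Furuta \cite{Fur}, in his proof of the $10/8$-inequality. Our computation is a twisted family version of Bryan's proof of that inequality by characters \cite{Bry}, and is closest to Konno's variant using only a $\Z_4$-symmetry \cite[Theorem 3.3]{Kon}. For families in which $V\pi$ is spin, constraints of $10/8$-type were obtained by Baraglia \cite{Bar21}.

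\section{Spin(7)-Preliminaries}

A \textbf{$\Spin(7)$-structure} on an $8$-manifold $X$ is a $4$-form $\Phi$ which is pointwise equivalent to the standard Cayley form on $\R^8$. It determines a metric, an orientation and a spin structure. An oriented $4$-plane is \textbf{Cayley} if $\Phi$ restricts to its volume form, and an oriented submanifold is Cayley if all its tangent planes are. We use three standard facts.

\begin{enumerate}
    \item[(S1)] $\Spin(7)$ acts transitively on Cayley planes. In a suitable splitting $\R^8=\mathbb{H}\oplus\mathbb{H}$ the first summand is Cayley, and its stabilizer is $\Gamma=\mathrm{Sp}(1)^3/\{\pm1\}$, acting by
    \[
        [q_0,q_1,q_2]\cdot(x,y)=(q_1x\bar q_0,\;q_2y\bar q_0).
    \]
    See \cite[Section IV.1]{HL}.
    \item[(S2)] A closed $8$-manifold with a $\Spin(7)$-structure satisfies $48\hat A(X)=3\sigma(X)-\chi(X)$. See \cite[Equation (2)]{CN}.
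    \item[(S3)] A closed connected $8$-manifold with a torsion-free $\Spin(7)$-structure of holonomy $\Spin(7)$ is simply-connected and has $\hat A(X)=1$. See \cite[Section 10.6]{Joy}.
\end{enumerate}

\begin{definition}
A \textbf{smooth Cayley fibration}, or Cayley fibration without singular fibers, is a submersion $\pi\colon X\to B$ onto a $4$-manifold whose fibers are Cayley submanifolds.
\end{definition}

For closed $X$ such a map is a fiber bundle by Ehresmann's theorem, so this is the setting of \cite{LMR}.

\section{Restricting the Invariants of Smooth Cayley Fibrations}

In this section we give a streamlined form of the numerical argument of \cite[Section 3]{LMR}. Let $(X,\Phi)$ be closed and simply-connected with $\hat A(X)=1$, and let $\pi\colon X\to B$ be a smooth Cayley fibration.

The map $\pi$ lifts to the universal cover of $B$. The lift is a submersion with compact domain, hence is surjective, and its fibers are unions of components of fibers of $\pi$. We may therefore assume that $B$ is closed and simply-connected. The fiber $F$ is then connected.

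By (S1), the structure group of $TX|_F=TF\oplus NF$ reduces to $\Gamma$. The action on the normal plane is a surjection $\Gamma\to\mathrm{SO}(4)$, whose kernel $\{[1,q_1,1]\}$ acts on the Cayley plane as the standard $\mathrm{SU}(2)$. The normal bundle of a fiber is trivial, and a trivialization reduces the structure group to this kernel. Hence $F$ has an $\mathrm{SU}(2)$-structure.

We orient $F$ by this structure. As $B$ is simply-connected, the orientation extends to $V\pi$. We then orient $B$ so that $TX\cong V\pi\oplus\pi^*TB$ as oriented bundles.

\begin{prop}\label{prop:numerics}
There is an $n\in\{1,2\}$ such that $b^1(F)=0$, $\sigma(F)=-16n$, $b^2_+(F)=4n-1$ and
\begin{equation}\label{eq:dioph}
    n\,\bigl(2\sigma(B)+\chi(B)\bigr)=-2 .
\end{equation}
\end{prop}

\begin{proof}
The fiber is almost complex with $c_1=0$. Thus it is spin and $2\chi(F)+3\sigma(F)=0$. By Rokhlin's theorem, $\sigma(F)=-16n$ and $\chi(F)=24n$ for some $n\in\Z$. Both $\chi$ and $\sigma$ are multiplicative in bundles over a simply-connected base, the latter by \cite{CHS}. So (S2) reads
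\[
    48=-48n\,\sigma(B)-24n\,\chi(B),
\]
which is \eqref{eq:dioph}. In particular $n$ divides $2$, and $\chi(F)\neq0$.

Integration along the fiber gives $\pi_!\bigl(e(V\pi)\cup\pi^*y\bigr)=\chi(F)\,y$ for all $y\in H^*(B;\R)$. Hence $\pi^*$ is injective on real cohomology, and the exact sequence
\[
    0=H^1(X;\R)\longrightarrow H^1(F;\R)\longrightarrow H^2(B;\R)\xrightarrow{\ \pi^*\ }H^2(X;\R)
\]
shows that $b^1(F)=0$. It follows that $\chi(F)>0$, so $n\in\{1,2\}$. Finally, $b^2_+(F)=\frac12\bigl(\chi(F)+\sigma(F)\bigr)-1=4n-1$.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}

Granting Theorem~\ref{thm:B}, each value of $n$ is excluded by a parity argument.

\begin{proof}[Proof of Theorem \ref{thm:A}]
By (S3) it suffices to prove the first assertion. Suppose that a smooth Cayley fibration exists, and arrange it as in the previous section. Since $X$ is spin, $w_2(V\pi)=\pi^*w_2(B)$. By Proposition~\ref{prop:numerics}, Theorem~\ref{thm:B} applies with $w=w_2(B)$.

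If $n=1$, then $B$ is spin and $\delta$ is an even integer. In particular $\hat A(B)\in\Z$. Expanding $\hat A(TX)=\hat A(V\pi)\,\pi^*\hat A(TB)$ and using $\hat A(F)=-\sigma(F)/8=2$, we find
\[
    1=\hat A(X)=\delta+\hat A(F)\hat A(B)=\delta+2\hat A(B)\in2\Z ,
\]
a contradiction.

If $n=2$, then $w_2(B)^2=0$. By Wu's formula $w_2(B)^2=w_4(B)$, so $\chi(B)$ is even. But \eqref{eq:dioph} says that $2\sigma(B)+\chi(B)=-1$, again a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}

The first two subsections recall the family monopole map and its finite-dimensional approximation. The remaining three untwist its symmetry and compute its degree.

The integral cohomology of $B$ is torsion-free, so $w$ lifts to a class $a\in H^2(B;\Z)$. Let $L\to B$ be a Hermitian line bundle with $c_1(L)=a$, and let $P\subset L$ be its unit circle bundle.

\subsection{The family monopole map}

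Choose a metric on $V\pi$. Since $w_2(V\pi)\equiv\pi^*a \pmod 2$, there is a $\Spin^c$-structure on $V\pi$ whose spinor bundles satisfy $\det S^\pm=\pi^*L$. This is the twisted family spin structure of \cite{LMR}. We give $\pi^*L$ a unitary connection pulled back from $B$, and write $D$ for the resulting family of Dirac operators on the fibers $X_b$. The class $\hat A(V\pi)$ has terms only in degrees $0$, $4$ and $8$, and $\hat A(F)=2n$. The index theorem for families \cite{AS} therefore gives
\begin{equation}\label{eq:index}
    \ch(\ind D)=\pi_!\bigl(e^{\pi^*a/2}\hat A(V\pi)\bigr)=e^{a/2}\,(2n+\delta\nu).
\end{equation}

Consider the Hilbert bundles over $B$ with fibers
\begin{align*}
    \mathcal W^+_b&=L^2_5(X_b;S^+), & \mathcal V^+_b&=L^2_5(X_b;i\Lambda^1),\\
    \mathcal W^-_b&=L^2_4(X_b;S^-), & \mathcal V^-_b&=L^2_4(X_b;i\Lambda^2_+)\oplus L^2_4(X_b;i\R)_0 .
\end{align*}
The Sobolev norms are defined by the given connections, and the subscript $0$ denotes functions of mean zero. Let $q(\phi)$ be the imaginary self-dual form whose Clifford action is the trace-free part of $\phi\phi^*$. The \textbf{family monopole map} is
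\[
    \mu\colon\mathcal W^+\oplus\mathcal V^+\to\mathcal W^-\oplus\mathcal V^-,\qquad
    \mu(\phi,\alpha)=\bigl(D\phi+\alpha\cdot\phi,\ d^+\alpha-q(\phi),\ d^*\alpha\bigr).
\]
Write $\mu=\ell+c$, where $\ell=D\oplus(d^+,d^*)$ is the linear part. All that we need from gauge theory is the following basic result, valid for any $\Spin^c$-family with $b^1(F)=0$ over a compact base.

\begin{theorem}[{\cite[Section 3]{BF}, \cite[Example 2.1]{BK}}]\label{thm:BF}
The map $\ell$ is a continuous family of Fredholm operators. The map $c$ is continuous and sends bounded sets to relatively compact sets. Preimages of bounded sets under $\mu$ are bounded.
\end{theorem}

By Hodge theory and $b^1(F)=0$, the map $\ell$ induces an isomorphism $\mathcal V^+\to\mathcal V^-/H^+$, where $H^+$ is the bundle of harmonic self-dual forms. As $B$ is simply-connected, $H^+$ is identified with a maximal positive subbundle of $B\times H^2(F;\R)$. It projects isomorphically onto any constant maximal positive subbundle, so it is trivial of rank $4n-1$.

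We next describe the symmetries of $\mu$. A point $p\in P_b$ is a parallel unit section of $\det S^\pm$ over $X_b$. It defines endomorphisms $j_p$ of $S^\pm|_{X_b}$ by
\[
    \psi\wedge j_p\phi=\langle\psi,\phi\rangle\,p ,
\]
where the Hermitian product is linear in $\psi$. This is the usual quaternionic structure of the spin structure determined by $p$. It is a parallel antilinear isometry, it commutes with Clifford multiplication by real forms, and
\begin{equation}\label{eq:j}
    j_p^2=-1,\qquad j_p\phi\perp\phi,\qquad j_{zp}=z\,j_p\quad(z\in S^1).
\end{equation}
Since $\phi\phi^*+(j_p\phi)(j_p\phi)^*$ is a scalar, we have $q(j_p\phi)=-q(\phi)$. Hence, over $b$, both $\mu$ and $\ell$ commute with the isometries
\begin{equation}\label{eq:sym}
    (\phi,\alpha)\mapsto(z\phi,\alpha)\quad(z\in S^1)
    \qquad\text{and}\qquad
    (\phi,\alpha)\mapsto(j_p\phi,-\alpha)\quad(p\in P_b).
\end{equation}

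\subsection{Finite-dimensional approximation}

The next lemma is the standard construction of \cite[Section 2]{BF}. We include a proof to show that it can be made compatible with all the $j_p$.

\begin{lemma}\label{lem:approx}
There are finite-rank complex subbundles $W^\pm\subset\mathcal W^\pm$ preserved by all $j_p$, real subbundles $V^\pm\subset\mathcal V^\pm$, and a continuous fiber-preserving map $f\colon W^+\oplus V^+\to W^-\oplus V^-$ such that:
\begin{enumerate}
    \item $[W^+]-[W^-]=\ind D$ in $K(B)$;
    \item $V^+$ and $V^-$ are trivial, of ranks $2m$ and $2m+4n-1$ for some $m$;
    \item $f$ commutes with the symmetries \eqref{eq:sym}, preserves the zero section, and has no zeros on the sphere bundle of some radius $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first claim that, for every $r>0$, any compact subset of $\mathcal W^-$ lies within fiberwise distance $2r$ of a finite-rank complex subbundle preserved by all $j_p$. The compact set is covered by the $r$-neighborhoods of finitely many continuous sections, which we treat one at a time. Let $W$ be the subbundle constructed so far, and let $\psi$ be the component of the next section orthogonal to $W$. The unit sphere bundle of $W^\perp$ has contractible fibers, so it has a section $e$ which equals $\psi/\|\psi\|$ wherever $\|\psi\|\geq r$. By \eqref{eq:j}, the orthogonal sum $W\oplus\CC e\oplus\CC j_pe$ is independent of $p$ and is preserved by all $j_p$. The section lies within distance $r$ of this larger subbundle, and the claim follows.

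The same argument applies in $\mathcal V^-$, starting from $H^+$ and adding trivial real lines $\R e$. After adding one more line if necessary, it produces subbundles of the form $H^+\oplus\underline{\R}^{2m}$.

By Theorem~\ref{thm:BF}, there is an $R$ such that $\|\mu\|\geq1$ on the sphere bundle $\Sigma$ of radius $R$, and $c(\Sigma)$ is relatively compact. Choose also finitely many sections of $\mathcal W^-$ which span $\operatorname{coker}D_b$ for every $b$. As $B$ is compact, this property survives uniformly small perturbations of the sections. Apply the claim to these sections and to the two components of $\overline{c(\Sigma)}$, with $r$ small. We obtain $W^-$ and $V^-=H^+\oplus\underline{\R}^{2m}$ such that
\[
    W^-+\operatorname{im}D=\mathcal W^-\qquad\text{and}\qquad\|(1-\Pi)c\|<1\ \text{ on }\Sigma,
\]
where $\Pi$ is the orthogonal projection onto $W^-\oplus V^-$.

Set $W^+\coloneqq D^{-1}(W^-)$ and $V^+\coloneqq(d^+,d^*)^{-1}(V^-)\cong V^-/H^+$. Then (1) and (2) hold. Let $f$ be the restriction of $\Pi\mu$ to $W^+\oplus V^+$. It preserves the zero section and commutes with \eqref{eq:sym}. On its domain $\mu-f=(1-\Pi)c$, so $f$ has no zeros on $\Sigma$.
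\end{proof}

\subsection{Untwisting over the circle bundle}

The complex structure $j_p$ depends on $p$, but it is canonically conjugate to the constant complex structure $i$. For $p\in P_b$, define real-linear isometries $u_p$ of $W_b^\pm\oplus V_b^\pm$, and a map $f_p$, by
\[
    u_p(\phi,\alpha)\coloneqq\Bigl(\frac{i\phi+j_p\phi}{\sqrt2},\,\alpha\Bigr),
    \qquad
    f_p\coloneqq u_p^{-1}\circ f\circ u_p .
\]
Let $G\coloneqq S^1\times\{\pm1\}$ act on $P$ and on $W^\pm\oplus V^\pm$ by
\[
    (z,\epsilon)\cdot p=\epsilon z^2p,\qquad(z,\epsilon)\cdot(\phi,\alpha)=(z\phi,\epsilon\alpha).
\]

\begin{lemma}\label{lem:untwist}
For all $g\in G$ and $p\in P$ we have $f_{g\cdot p}\circ g=g\circ f_p$.
\end{lemma}

\begin{proof}
The group $G$ is generated by $S^1$ and the element $\gamma\coloneqq(i,-1)$, which acts trivially on $P$. By \eqref{eq:j} and antilinearity,
\[
    (i+j_{z^2p})\,z=z\,(i+j_p)\qquad\text{and}\qquad(i+j_p)\,i=j_p\,(i+j_p).
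\]
So for $g=(z,1)$ and for $g=\gamma$, the map $u_{g\cdot p}\circ g\circ u_p^{-1}$ is one of the symmetries \eqref{eq:sym}. It therefore commutes with $f$, which is the assertion.
\end{proof}

Let $t$ and $s$ be the one-dimensional complex representations $t(z,\epsilon)=z$ and $s(z,\epsilon)=\epsilon$ of $G$. We regard bundles on $B$ as $G$-bundles on $P$ by pullback, and set
\[
    E^+\coloneqq(t\otimes W^+)\oplus s^{\oplus m},\qquad
    E^-\coloneqq(t\otimes W^-)\oplus s^{\oplus(m+2n)} .
\]
Orthonormal trivializations of $V^\pm$ identify $P\times_B(W^+\oplus V^+)$ with $E^+$, and $P\times_B(W^-\oplus V^-)$ with a real $G$-subbundle $E'\subset E^-$ of codimension one. By Lemma~\ref{lem:untwist}, the map $(p,v)\mapsto(p,f_p(v))$ is $G$-equivariant. It is bounded away from zero on the compact sphere bundle of radius $R$. Hence it induces a pointed $G$-map of Thom spaces
\begin{equation}\label{eq:thom}
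    h\colon\Th(E^+)\longrightarrow\Th(E')\hookrightarrow\Th(E^-),
\end{equation}
which restricts to the identity on the zero section $P$.

\subsection{Equivariant $K$-theory of $P$}

\begin{lemma}\label{lem:K}
The following hold.
\begin{enumerate}
    \item Every element in the kernel of the restriction $K_G(P)\to K_{S^1}(P)$ has the form $(1-s)(\xi+t\eta)$ with $\xi,\eta\in K(B)$.
    \item The Chern character on $K(B)$ extends to a ring homomorphism $\ch_\gamma\colon K_G(P)\to H^*(B;\CC)$ with
    \[
        \ch_\gamma(s)=-1\qquad\text{and}\qquad\ch_\gamma(t)=i\,e^{-a/2}.
    \]
\end{enumerate}
\end{lemma}

\begin{proof}
The subgroup $\langle\gamma\rangle\cong\Z_4$ acts trivially on $P$, and $G/\langle\gamma\rangle$ acts freely with quotient $B$. So a $G$-bundle on $P$ splits into four eigenbundles of $\gamma$, and the $G$-bundles on which $\gamma$ acts trivially are the same as bundles on $B$. Since $\gamma$ acts on $1,t,s,st$ by $1,i,-1,-i$, these four classes form a basis of $K_G(P)$ over $K(B)$.

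In the same way, splitting under $-1\in S^1$ shows that $1,t$ is a basis of $K_{S^1}(P)$ over $K(B)$. Restriction sends $s$ to $1$, which proves (1).

The tautological section $p\mapsto p$ is an invariant trivialization of $st^2\otimes L$. Therefore $t^2=sL^{-1}$, and comparing bases gives
\[
    K_G(P)\cong K(B)[s,t]\big/\bigl(s^2-1,\ t^2-sL^{-1}\bigr).
\]
The values in (2) satisfy both relations.
\end{proof}

\subsection{Completion of the proof}

We use the equivariant Thom isomorphism \cite{Ati,Seg}: for a complex $G$-bundle $E\to P$, the $K_G(P)$-module $\widetilde K_G(\Th(E))$ is free on a class $\tau_E$ whose restriction to the zero section is $\lambda(E)\coloneqq\sum_k(-1)^k\Lambda^kE$. The \textbf{degree} of the map \eqref{eq:thom} is the element $\Delta\in K_G(P)$ defined by $h^*\tau_{E^-}=\Delta\,\tau_{E^+}$.

\begin{prop}\label{prop:degree}
We have $\Delta=(1-s)(\xi+t\eta)$ for some $\xi,\eta\in K(B)$, and
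\[
    \ch_\gamma(\Delta)=(2i)^n\Bigl(1-\frac{\delta}{2}\,\nu\Bigr).
\]
\end{prop}

\begin{proof}
As an $S^1$-bundle, $E^-=E'\oplus\underline{\R}$ with trivial action on $\R$. The inclusion $\Th(E')\hookrightarrow\Th(E^-)$ is therefore $S^1$-equivariantly null-homotopic, by sliding the last coordinate to infinity. So $\Delta$ restricts to zero in $K_{S^1}(P)$, and Lemma~\ref{lem:K}(1) gives the first claim.

Restricting the definition of $\Delta$ to the zero section gives $\lambda(E^-)=\Delta\,\lambda(E^+)$. Since $\ch_\gamma\lambda(s)=2$, this implies
\begin{equation}\label{eq:zero}
    2^{m+2n}\,\ch_\gamma\lambda(t\otimes W^-)=\ch_\gamma(\Delta)\cdot2^m\,\ch_\gamma\lambda(t\otimes W^+).
\end{equation}
Let $W\to B$ be a complex bundle with Chern roots $x_k$, and put $y_k\coloneqq x_k-a/2$. Write $e^{-a/2}\ch W=r_0+r_1+r_2$ with $r_l\in H^{2l}(B;\mathbb{Q})$, so that $r_0$ is the rank, $r_1=\sum y_k$ and $r_2=\frac12\sum y_k^2$. The Taylor expansion
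\[
    1-ie^y=(1-i)\exp\Bigl(\frac{1-i}{2}\,y+\frac14\,y^2+O(y^3)\Bigr)
\]
and the fact that $\dim B=4$ show that
\[
    \ch_\gamma\lambda(t\otimes W)=\prod_k(1-ie^{y_k})=(1-i)^{r_0}\exp\Bigl(\frac{1-i}{2}\,r_1+\frac12\,r_2\Bigr).
\]
This class is invertible. By \eqref{eq:index} and Lemma~\ref{lem:approx}(1), the triple $(r_0,r_1,r_2)$ of $W^+$ exceeds that of $W^-$ by $(2n,0,\delta\nu)$. Hence \eqref{eq:zero} becomes
\[
    \ch_\gamma(\Delta)=\frac{2^{2n}}{(1-i)^{2n}}\,e^{-\delta\nu/2}=(2i)^n\Bigl(1-\frac{\delta}{2}\,\nu\Bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Together, the two assertions of Proposition~\ref{prop:degree} give equation \eqref{eq:key}:
\[
    2\bigl(\ch\xi+i\,e^{-a/2}\ch\eta\bigr)=(2i)^n\Bigl(1-\frac{\delta}{2}\,\nu\Bigr).
\]
We combine it with the following observation. If the Chern character of a class in $K(B)$ has no term in degree two, then its term in degree four equals $-c_2$ and is therefore integral.

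Let $n=1$. Taking imaginary parts gives
\[
    \ch\eta=e^{a/2}\Bigl(1-\frac{\delta}{2}\,\nu\Bigr).
\]
Thus $a=2c_1(\eta)$, so $w=0$. Moreover, $\eta\otimes(\det\eta)^{-1}$ has Chern character $1-\frac{\delta}{2}\nu$, so $\delta\in2\Z$.

Let $n=2$. Taking real parts gives $\ch\xi=-2+\delta\nu$, so $\delta\in\Z$. By \eqref{eq:index},
\[
    \ch\bigl(\ind D-2[L]\bigr)=e^{a/2}(4+\delta\nu)-2e^a=2+\Bigl(\delta\nu-\frac{a^2}{2}\Bigr).
\]
Hence $a^2/2$ is integral as well, and $w^2=0$.
\end{proof}

\end{document}
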